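\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\mS{\mathbb{S}}
\def\Z{\mathbb{Z}}
\def\mP{\mathbb{P}}
\def\ga{\mathfrak{a}}
\def\gp{\mathfrak{p}}
\def\gm{\mathfrak{m}}
\def\gc{\mathfrak{c}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\rK{{\rm K}}
\def\bK{{\bf K}}
\def\be{{\bf e}}
\def\CU{{\cal U}}
\def\G{\Gamma}
\def\L{\Lambda}
\def\ve{\varepsilon}
\def\ra{\rightarrow}
\def\diag{{\rm diag}}

\begin{document}

\title{The groups $\GL_r(\mS_n)$ of the algebra of one-sided inverses of a polynomial algebra and their homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mS_n$ be the algebra of one-sided inverses of a polynomial algebra in $n$ variables over a field $K$. Bavula proved that $\rK_1(\mS_n)=H_1(\GL_\infty(\mS_n))$ is $K^*$. We extend this to finite rank and to all degrees. For every field, $\GL_r(\mS_n)=K^*\ltimes E_r(\mS_n)$ for all $r\geq 3$, and this bound is sharp. For every infinite field,
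$$H_i(\GL_r(\mS_n),\Z)\simeq H_i(\GL_r(K),\Z)\quad\text{for all } r\geq i+3 \text{ and all } n.$$
The main step is a homological stability theorem for polynomial and Laurent polynomial algebras in a range that does not depend on the number of variables. It is an analogue in all degrees of theorems of Suslin on $\rK_1$ and Tulenbaev on $\rK_2$. We also describe the groups $\rK_i(\mS_n,\ga)$ for all $i$ and all idempotent ideals $\ga$, and show that the homology of the congruence group $\GL_r(\mS_n,\ga)$, $\ga\neq\mS_n$, is the same for all $r\geq 1$.
\end{abstract}

\section{Introduction}

In this paper $K$ is a field, $\otimes=\otimes_K$, $P_n:=K[x_1,\ldots,x_n]$ and $L_n:=K[x_1^{\pm1},\ldots,x_n^{\pm1}]$. For a ring $R$, the group generated by the elementary $r\times r$ matrices is $E_r(R)$. For an ideal $\ga$ of $R$, the kernel of $\GL_r(R)\ra\GL_r(R/\ga)$ is $\GL_r(R,\ga)$. We embed $\GL_r$ in $\GL_{r+1}$ by $g\mapsto\diag(g,1)$. Homology has integer coefficients unless others are shown.

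\medskip

{\it Definition}, \cite{Bav1}. The {\em algebra of one-sided inverses} of $P_n$ is $\mS_n:=\mS_1^{\otimes n}$, where $\mS_1:=K\langle x,y\,|\,yx=1\rangle$. The generators of the $i$th factor are written $x_i$, $y_i$.

\medskip

Bavula \cite[Theorem 3.5]{Bav2} proved that $\GL_\infty(\mS_n)=K^*\ltimes E_\infty(\mS_n)$, that is, $\rK_1(\mS_n)\simeq K^*$. Equivalently, the inclusion $\GL_\infty(K)\subset\GL_\infty(\mS_n)$ is an isomorphism on $H_1$. The same holds in all degrees, as one deduces quickly from the work of Ara, Brustenga and Corti\~nas \cite{ABC}. We record this stable statement as Proposition \ref{stable} and do not regard it as new. Our subject is the groups of {\em finite} rank.

\begin{itemize}
\item (Theorem \ref{degone}) {\em For every field $K$, all $n$ and all $r\geq3$, $\GL_r(\mS_n)=K^*\ltimes E_r(\mS_n)$. For $r=2$ this is true if $n=1$ and false if $n\geq3$.}
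\item (Theorem \ref{main}) {\em Let $K$ be infinite. For all $n$ and all $r\geq i+3$, the maps
$$H_i(\GL_r(K))\ra H_i(\GL_r(\mS_n))\ra H_i(\GL_\infty(\mS_n))$$
are isomorphisms.}
\end{itemize}

The range in Theorem \ref{main} is best possible up to the additive constant. For finite fields we obtain a range independent of $n$ only in degree one.

The general stability theorems of van der Kallen \cite{vdK} and of Nesterenko and Suslin \cite{NS} (see also \cite{Sch}) have ranges involving the stable rank. The latter requires $r\geq i+{\rm sr}(R)$. Since $L_n$ is a factor algebra of $\mS_n$, we have ${\rm sr}(\mS_n)\geq{\rm sr}(L_n)$, and ${\rm sr}(L_n)=n+1$ for $K=\mathbb{R}$, for example. To remove the dependence on $n$ we prove a result about commutative algebras.

\begin{itemize}
\item (Theorem \ref{laurent}, Corollary \ref{poly}) {\em Let $K$ be infinite and $R=K[t_1,\ldots,t_l,t_{l+1}^{\pm1},\ldots,t_n^{\pm1}]$. Then $H_i(\GL_r(R))\ra H_i(\GL_{r+1}(R))$ is surjective for $r\geq i+2$ and bijective for $r\geq i+3$. In particular, $H_i(\GL_r(P_n))\simeq H_i(\GL_r(K))$ for $r\geq i+3$.}
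\end{itemize}

As far as we know, ranges independent of the number of variables were available only in degrees one and two. Suslin \cite{Sus77} proved that $\SL_r(R)=E_r(R)$ for $r\geq3$. Tulenbaev \cite{Tul} proved that the unstable $\rK_2$ of $P_n$ is stable from rank $5$ on, which is our bound for $i=2$. Recently Bhaumik \cite{Bha} obtained injective stability for $\rK_2$ over Laurent polynomial rings, and surjective stability in one variable. These three results hold over any field and over more general base rings. In all degrees, Knudson \cite{Knu} showed that $H_*(\SL_r(K[t]))\simeq H_*(\SL_r(K))$ for one variable and infinite $K$. With several variables some bound on the rank is needed: homotopy invariance fails for $H_2$ of $\SL_3$, \cite{Wen}.

The second theorem of Bavula \cite[Theorem 5.7]{Bav2} computes $\rK_1(\mS_n,\gp)$ for idempotent prime ideals $\gp$. We extend it to all idempotent ideals, all degrees and all ranks.

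\begin{itemize}
\item (Theorems \ref{congr} and \ref{relative}) {\em Let $K$ be any field and $\ga\neq\mS_n$ an idempotent ideal. Then $H_*(\GL_r(\mS_n,\ga))\simeq H_*(\GL_\infty(\mS_n,\ga))$ for all $r\geq1$, and
$$\rK_i(\mS_n,\ga)\simeq\bigoplus_I\pi_i(\bK(K)\wedge\Sigma\Delta_I),$$
where $\bK(K)$ is the $\rK$-theory spectrum of $K$ and the $\Delta_I$ are explicit finite simplicial complexes.}
\end{itemize}

{\bf The structure of the proof of Theorem \ref{main}}. The homology of the kernel of $\GL_r(\mS_n)\ra\GL_r(L_n)$ does not depend on $r$, because one-sided inverses allow us to pack a large matrix into a single entry. This reduces the problem to $L_n$. By the method of \cite{NS}, it is then enough to show that the complex of unimodular frames in $L_n^r$ is $(r-4)$-connected (Theorem \ref{conn}).

The new idea lies in this last step. We enlarge a given sphere to a finite complex in which it can be pushed off any one vertex. Its homotopy class then survives every change of a single vector that keeps frames unimodular. Such changes are flexible enough for us to carry out, for a sphere, the patching argument that Quillen and Suslin used in solving Serre's problem (see \cite{Lam}).

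Section \ref{S2} treats the congruence groups. In Section \ref{S3} we prove the theorems on $\GL_r(\mS_n)$, assuming Theorem \ref{conn}, which is proved in Section \ref{S4}. The relative $\rK$-groups are found in Section \ref{S5}.

\section{The algebra $\mS_n$ and its congruence groups}\label{S2}

{\bf The idempotent ideals of $\mS_n$}. We recall some facts from \cite{Bav1}. The ideal $F$ of $\mS_1$ generated by $1-xy$ is isomorphic to $M_\infty(K)$, with matrix units $x^s(1-xy)y^t$, and $\mS_1/F=L_1$. Put $e_i:=1-x_iy_i$. For $I\subseteq\{1,\ldots,n\}$, let $\gp_I$ be the ideal of $\mS_n$ with tensor factor $F$ in the places $i\in I$ and $\mS_1$ elsewhere. Then $\gp_I\gp_J=\gp_{I\cup J}$, and $\gp_I\simeq M_\infty(\mS_{n-|I|})$ for $I\neq\emptyset$. The ideal $\ga_n:=\sum_i\gp_{\{i\}}$ satisfies $\mS_n/\ga_n=L_n$.

An {\em upper set} is a family $\CU$ of nonempty subsets of $\{1,\ldots,n\}$ that is closed under passing to larger subsets. The idempotent ideals other than $\mS_n$ are the ideals $\ga_\CU:=\sum_{I\in\CU}\gp_I$, where $\CU$ is an upper set.

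From now on, $x:=x_1\cdots x_n$ and $y:=y_1\cdots y_n$. So $yx=1$.

\begin{lemma}\label{units}
Let $\ga=\ga_\CU$. There are idempotents $\ve_1,\ve_2,\ldots\in\ga$ such that $\ga$ is the increasing union of the rings $\ve_N\mS_n\ve_N$, and $\ve_Nx^N=0=y^N\ve_N$.
\end{lemma}

{\it Proof}. The idempotents $\ve_{I,N}:=\prod_{i\in I}(1-x_i^Ny_i^N)\in\gp_I$ commute with each other and increase with $N$. Any given element of $\gp_I$ is fixed on both sides by $\ve_{I,N}$ for large $N$. For $I\neq\emptyset$ we have $\ve_{I,N}x^N=0=y^N\ve_{I,N}$. Take $\ve_N:=1-\prod_{I\in\CU}(1-\ve_{I,N})$. $\Box$

\medskip

The next lemma is the usual device for proving matrix stability in $\rK$-theory.

\begin{lemma}\label{conj}
Let $f$ be an idempotent of a ring $\L$, and let $a\in\L f$, $b\in f\L$ satisfy $ba=f$. Then $\phi_{a,b}:(1+f\L f)^*\ra\L^*$, $1+u\mapsto1+aub$, is a homomorphism. As a map to $\GL_2(\L,\L f\L)$, it is conjugate to the inclusion by an element of that group.
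\end{lemma}

{\it Proof}. The matrix $w(a,b):=\bigl(\begin{smallmatrix}1-ab&a\\ b&1-f\end{smallmatrix}\bigr)$ has square $1$ and is congruent to $1$ modulo $\L f\L$. For $u\in f\L f$, it conjugates $\diag(0,u)$ to $\diag(aub,0)$. So $w(a,b)w(f,f)$ conjugates $\diag(1+u,1)$ to $\diag(1+aub,1)$. $\Box$

\begin{theorem}\label{congr}
Let $\ga\neq\mS_n$ be an idempotent ideal and $\G_r:=\GL_r(\mS_n,\ga)$.
\begin{enumerate}
\item The map $H_*(\G_r)\ra H_*(\G_\infty)$ is an isomorphism for all $r\geq1$.
\item The group $\GL_r(\mS_n)$ acts trivially on $H_*(\G_r)$ for $1\leq r\leq\infty$.
\item $\G_r/[\G_r,\G_r]\simeq\rK_1(\mS_n,\ga)$ for all $r\geq1$.
\end{enumerate}
\end{theorem}

{\it Proof}. Let $S:=M_r(\mS_n)$, regard $x,y,\ve_N$ as scalar matrices, and put
$$C_{m,N}:=(1+M_m(\ve_NS\ve_N))^*\subseteq\G_{mr}.$$
Then $\G_r=\bigcup_NC_{1,N}$ and $\G_\infty=\bigcup_{m,N}C_{m,N}$ are directed unions.

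1. Let $\L:=M_m(S)$ and $f:=\ve_N1_m$. Let $a$ have first row $(x^{jN}\ve_N)_{0\leq j<m}$, let $b$ have first column $(\ve_Ny^{jN})_{0\leq j<m}$, and let their other entries be zero. By Lemma \ref{units}, $ba=f$. The homomorphism $\phi=\phi_{a,b}$ maps $C_{m,N}$ into $\G_r$ and is the identity on $C_{1,N}$.

Every class in $H_*(\G_\infty)$ comes from some $C_{m,N}$. By Lemma \ref{conj} it therefore comes, through $\phi$, from $\G_r$. A class of $H_*(\G_r)$ that vanishes in $H_*(\G_\infty)$ comes, for large $m$ and $N$, from a class of $H_*(C_{1,N})$ that vanishes in $H_*(C_{m,N})$. Applying $\phi$ shows that it is zero.

2. Let $g\in\GL_\infty(\mS_n)$ and take $m$ so large that $g\in\GL_m(S)$. On $C_{m,N}$, conjugation by $g$ equals $\phi_{gf,fg^{-1}}$. By Lemma \ref{conj}, $g$ acts trivially on $H_*(\G_\infty)$. Now use statement 1.

3. We have $\rK_1(\mS_n,\ga)=\G_\infty/[\GL_\infty(\mS_n),\G_\infty]$. This is $H_1(\G_\infty)$ by statement 2, and so $H_1(\G_r)$ by statement 1. $\Box$

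\medskip

{\bf The stable groups}. We use nonconnective $\rK$-theory. A directed union of rings with unit satisfies excision (\cite{Sus95}; see \cite[Section 2]{ABC}). By Lemma \ref{units}, this applies to every $\ga_\CU$.

\begin{proposition}\label{stable}
Let $A$ be a commutative regular Noetherian $K$-algebra. Then $\rK_*(A)\ra\rK_*(A\otimes\mS_n)$ is an isomorphism. In particular, $H_*(\GL_\infty(K))\ra H_*(\GL_\infty(\mS_n))$ is an isomorphism.
\end{proposition}

{\it Proof}. For every $K$-algebra $B$, the ideal $B\otimes F\simeq M_\infty(B)$ gives a natural exact sequence
$$\cdots\ra\rK_{i+1}(B[t^{\pm1}])\stackrel{\partial}{\ra}\rK_i(B)\ra\rK_i(B\otimes\mS_1)\ra\rK_i(B[t^{\pm1}])\ra\cdots.$$
For $B=A$, the $\rK_*(A)$-module $\rK_*(A[t^{\pm1}])$ is free on $1$ and $[t]$. The map $\partial$ is $\rK_*(A)$-linear, with $\partial 1=0$ and $\partial[t]=\pm1$. This gives the case $n=1$, which is contained in \cite{ABC}.

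For $n>1$, compare the sequences for $B=A$ and $B=A\otimes\mS_{n-1}$. The inductive hypothesis for $A$ and $A[t^{\pm1}]$ and the five lemma give $\rK_*(A\otimes\mS_1)\simeq\rK_*(A\otimes\mS_n)$. The last assertion follows because the plus construction preserves homology. $\Box$

\section{The groups $\GL_r(\mS_n)$ and their homology}\label{S3}

For a commutative ring $R$ and a subgroup $D\subseteq R^*$, put $\GL_r^D(R):=\{g\in\GL_r(R)\,|\,\det g\in D\}$. Since $\rK_1(\mS_n)=K^*$, the determinant of the image in $\GL_r(L_n)$ of an element of $\GL_r(\mS_n)$ lies in $K^*$. Let $\SL_r(\mS_n)$ be the kernel of the resulting map $\GL_r(\mS_n)\ra K^*$. In this section, $\G_r:=\GL_r(\mS_n,\ga_n)$ and the $\ve_N$ are the idempotents of Lemma \ref{units} for $\ga_n$.

\begin{proposition}\label{extension}
Let $r\geq2$. Then $\G_r\subseteq E_r(\mS_n)$, and the following sequence is exact:
\begin{equation}\label{ext}
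1\ra\G_r\ra\GL_r(\mS_n)\ra\GL_r^{K^*}(L_n)\ra1.
\end{equation}
\end{proposition}

{\it Proof}. For exactness it suffices to lift each $g\in\SL_r(L_n)$. If $r\geq3$ this is possible because $\SL_r(L_n)=E_r(L_n)$, \cite[Corollary 7.10]{Sus77}. If $r=2$, lift $\diag(g,1)$ to $1+u\in\GL_3(\mS_n)$. The last row and column of $u$ have entries in $\ga_n$, so $u=fuf$ for $f=\diag(1,1,\ve_N)$ and large $N$. The matrices
$$a=\begin{pmatrix}x^N&0&\ve_N\\0&x^N&0\\0&0&0\end{pmatrix},\qquad b=\begin{pmatrix}y^N&0&0\\0&y^N&0\\ \ve_N&0&0\end{pmatrix}$$
satisfy the hypotheses of Lemma \ref{conj}. The unit $1+aub$ lies in $\GL_2(\mS_n)$, and its image over $L_n$ is $x^Ngx^{-N}=g$.

Next we show that $\G_1\subseteq E_2(\mS_n)$. By \cite[Theorem 5.7]{Bav2}, the group $\rK_1(\mS_n,\ga_n)$ is generated by the units
$$1+(\lambda-1)e_k\;\;(\lambda\in K^*)\quad\text{and}\quad(1+(y_i-1)e_j)(1+(x_j-1)e_i)\;\;(i\neq j).$$
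These lie in $E_2(\mS_n)$, by \cite[proof of Lemma 3.2, and Proposition 4.6]{Bav2}. By Theorem \ref{congr}.(3) they generate $\G_1$ modulo commutators, and commutators of units lie in $E_2(\mS_n)$ by Whitehead's lemma.

Finally, let $g\in\G_r$. For large $N$ we may view $g$ as an element of $\GL_r(B)$, where $B:=\ve_N\mS_n\ve_N$. Let $\alpha$ be the $r\times2r$ matrix whose left block is $\ve_N1_r$ and whose right block has first row $(x^{jN}\ve_N)_{1\leq j\leq r}$ and zeros elsewhere. Let $\beta$ be its transpose with $x^{jN}\ve_N$ replaced by $\ve_Ny^{jN}$. Then $\beta\alpha=\ve_N1_{2r}$, so
$$\rho:\GL_{2r}(B)\ra\G_r,\qquad\ve_N1_{2r}+u\mapsto1+\alpha u\beta,$$
is a homomorphism. It sends an elementary matrix either to an elementary matrix or into $\G_1$. Hence $\rho(E_{2r}(B))\subseteq E_r(\mS_n)$. Also $\rho(\diag(1,g))\in\G_1$. Therefore
$$g=\rho(\diag(g,g^{-1}))\,\rho(\diag(1,g))\in E_r(\mS_n).\;\;\Box$$

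\begin{theorem}\label{degone}
Let $K$ be any field.
\begin{enumerate}
\item For all $r\geq3$, $\SL_r(\mS_n)=E_r(\mS_n)$ and $\GL_r(\mS_n)=K^*\ltimes E_r(\mS_n)$, where $K^*=\GL_1(K)$.
\item The map of coset spaces $\SL_2(\mS_n)/E_2(\mS_n)\ra\SL_2(L_n)/E_2(L_n)$ is bijective. So $\SL_2(\mS_1)=E_2(\mS_1)$, while $\SL_2(\mS_n)\neq E_2(\mS_n)$ if $n\geq3$, or if $n=2$ and $K$ has a nontrivial discrete valuation.
\end{enumerate}
\end{theorem}

{\it Proof}. By Proposition \ref{extension}, the map $\SL_r(\mS_n)/E_r(\mS_n)\ra\SL_r(L_n)/E_r(L_n)$ is bijective for all $r\geq2$. Its target is a point for $r\geq3$ by \cite{Sus77}, and for $n=1$ because $L_1$ is Euclidean. For $r=2$ it is not a point in the two cases listed, by \cite[Theorem 1]{BM} and \cite[Theorem 1]{IS} respectively. $\Box$

\medskip

{\bf The complex of frames}. Let $B$ be a commutative ring. A family of $q$ vectors of $B^r$ is a {\em frame} if its $q\times q$ minors generate the unit ideal. Equivalently, it is linearly independent over the residue field of every prime of $B$. Ring homomorphisms take frames to frames. Let $X_r(B)$ be the simplicial complex whose simplices are the unordered frames in $B^r$.

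A simplicial complex is {\em weakly Cohen--Macaulay (wCM) of dimension $m$} if it is $(m-1)$-connected and the link of every simplex with $q$ vertices is $(m-q-1)$-connected. Here $(-1)$-connected means nonempty, and lower connectivity is no condition.

We call $K[t_1,\ldots,t_l,t_{l+1}^{\pm1},\ldots,t_n^{\pm1}]$, $0\leq l\leq n$, a {\em mixed Laurent algebra}. Finitely generated projective modules over it are free (Quillen, Suslin, Swan; see \cite{Swan}). So every frame over it extends to a basis.

\begin{theorem}\label{conn}
Let $R$ be a mixed Laurent algebra over an infinite field $K$. Then $X_r(R)$ is wCM of dimension $r-3$.
\end{theorem}

We postpone the proof to Section \ref{S4}.

\begin{theorem}\label{laurent}
Let $R$ be a mixed Laurent algebra over an infinite field $K$, let $D$ be a group with $K^*\subseteq D\subseteq R^*$, and let $G_r:=\GL_r^D(R)$, $G_0:=1$. Then $H_i(G_r)\ra H_i(G_{r+1})$ is surjective for $r\geq i+2$ and bijective for $r\geq i+3$.
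\end{theorem}

{\it Proof}. Given Theorem \ref{conn}, the argument is that of \cite[Section 2]{NS}. We include it because our groups and hypotheses differ from those there.

Let $C_q(r)$, $0\leq q\leq r$, be the free abelian group on the ordered frames of length $q$ in $R^r$, where for $q=r$ we allow only bases with determinant in $D$. With the alternating sum of deletions as differential, $C(r)$ is a complex of $G_r$-modules. If a simplicial complex is wCM of dimension $m$, then the semi-simplicial set of its ordered simplices is $(m-1)$-connected, \cite[Proposition 2.14]{RW}. So $H_q(C(r))=0$ for $q\leq r-3$, and the hyperhomology spectral sequence
$$E^1_{q,j}(r)=H_j(G_r,C_q(r))$$
converges to zero in total degrees $q+j\leq r-3$.

{\em The first page}. Let $\be_1,\ldots,\be_r$ be the standard basis of $R^r$. The group $G_r$ permutes the basis of $C_q(r)$ transitively. The stabilizer of the standard frame $(\be_{r-q+1},\ldots,\be_r)$ is $M\rtimes G_{r-q}$, where $M$ is the space of $q\times(r-q)$ matrices over $R$.

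For an infinite field $K$, a $K$-vector space $M$ and a prime field $k$, one has $H_*(K^*,H_j(M,k))=0$ for all $j\geq1$, \cite[Section 1]{NS}. If $M\neq0$, then $G_{r-q}$ contains the scalars $\lambda\in K^*$ as a central subgroup, and they act on $M$ by $\lambda^{-1}$. By the Hochschild--Serre spectral sequence, the inclusion of $G_{r-q}$ in the stabilizer is a homology isomorphism over every prime field, and hence over $\Z$. By Shapiro's lemma, $E^1_{q,j}(r)=H_j(G_{r-q})$.

We will use the following observation twice.

\smallskip

$(*)$ {\em Let $\sigma$ be a frame of length $q$ in $K\be_{m+1}+\cdots+K\be_r$. Then the map $H_j(G_m)\ra E^1_{q,j}(r)=H_j(G_{r-q})$ given by $1\mapsto\sigma$ is the stabilization map.}

\smallskip

Indeed, an element of $\diag(1_m,\GL_{r-m}(K))\subseteq G_r$ takes $\sigma$ to the standard frame, and it commutes with $G_m$. By $(*)$, the differential $d^1:E^1_{q,j}\ra E^1_{q-1,j}$ is the stabilization map for odd $q$ and zero for even $q$.

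{\em The higher differentials vanish}. We use induction on $r$, the cases $r\leq1$ being trivial. The chain
$$\xi:=(\be_{r-1},\be_r)+(\be_r,\be_{r-1}+\be_r)-(\be_{r-1},\be_{r-1}+\be_r)$$
is a cycle. Appending $\xi$ to a frame therefore gives a $G_{r-2}$-equivariant chain map $C_{q-2}(r-2)\ra C_q(r)$, and so a map of spectral sequences. By $(*)$, the induced map $E^1_{q-2,j}(r-2)\ra E^1_{q,j}(r)$ is multiplication by $1+1-1$ on $H_j(G_{r-q})$. Hence for $q\geq2$ every element of $E^2_{q,j}(r)$ comes from $E^2_{q-2,j}(r-2)$, and by induction all its differentials vanish. For $q\leq1$ the higher differentials vanish for degree reasons.

Thus $E^2_{q,j}(r)=0$ for $q+j\leq r-3$. The groups $E^2_{0,j}(r)$ and $E^2_{1,j}(r)$ are the cokernel and the kernel of $H_j(G_{r-1})\ra H_j(G_r)$, and the theorem follows. $\Box$

\medskip

For an infinite field $K$, the map $H_i(\GL_r(K))\ra H_i(\GL_\infty(K))$ is bijective for $r\geq i$, and for $r=i-1$ its cokernel is the Milnor group $\rK_i^M(K)$, \cite{NS}. Since $\rK_*(P_n)=\rK_*(K)$, Theorem \ref{laurent} has the following consequence.

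\begin{corollary}\label{poly}
Let $K$ be infinite. Then $H_i(\GL_r(K))\ra H_i(\GL_r(P_n))$ is an isomorphism for all $n$ and all $r\geq i+3$.
\end{corollary}

\begin{theorem}\label{main}
Let $K$ be infinite. For all $n$ and all $r\geq i+3$, the maps
$$H_i(\GL_r(K))\ra H_i(\GL_r(\mS_n))\ra H_i(\GL_\infty(\mS_n))$$
are isomorphisms.
\end{theorem}

{\it Proof}. Compare the Hochschild--Serre spectral sequences of (\ref{ext}) in ranks $r$ and $\infty$. On the second page we have the maps
$$H_p(\GL_r^{K^*}(L_n),H_q(\G_r))\ra H_p(\GL_\infty^{K^*}(L_n),H_q(\G_\infty)).$$
By Theorem \ref{congr}, the coefficients on both sides are the same trivial module. By Theorem \ref{laurent} and universal coefficients, these maps are bijective for $p\leq r-3$ and surjective for $p=r-2$.

In particular, they are bijective in total degrees $\leq r-3$ and surjective in total degree $r-2$. This property passes from each page to the next, and hence to the limit. So the second map of the theorem is bijective for $i\leq r-3$. The composite of the two maps is bijective for $r\geq i$, by stability for $K$ and Proposition \ref{stable}. $\Box$

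\medskip

{\it Remark}. The field $K$ is a retract of $\mS_n$ via $x_j,y_j\mapsto1$. Hence $H_i(\GL_{i-1}(\mS_n))\ra H_i(\GL_\infty(\mS_n))$ is not surjective whenever $\rK_i^M(K)\neq0$, for instance for all $i\geq1$ when $K=\mathbb{R}$. So the coefficient of $i$ in the bound $r\geq i+3$ cannot be lowered. We do not know whether the constant $3$ can be lowered.

\section{Proof of Theorem \ref{conn}}\label{S4}

In this section $K$ is infinite. For a vertex $v$ of a simplicial complex $X$, let $X-v$ be the subcomplex of simplices that do not contain $v$.

\begin{lemma}\label{enlarge}
Let $d\geq0$, and let $X$ be a simplicial complex in which the link of every vertex is $(d-1)$-connected. Then every map $S^d\ra X$ is homotopic to a map $\alpha:S^d\ra Z$ into a finite subcomplex $Z$ of dimension $\leq d+1$ such that, for every vertex $v$ of $Z$, the map $\alpha$ is homotopic in $Z$ to a map into $Z-v$.
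\end{lemma}

{\it Proof}. Choose $\alpha$ with image in a finite subcomplex $Z_0$ of dimension $\leq d$. For a vertex $v$, the complex $X$ is obtained from $X-v$ by attaching a cone on the link of $v$. So the pair $(X,X-v)$ is $d$-connected, and $\alpha$ is homotopic to a map into $X-v$. By cellular approximation, the homotopy can be taken inside a finite subcomplex $Z_v$ of dimension $\leq d+1$. Let $Z$ be the union of $Z_0$ and the $Z_v$ for the vertices $v$ of $Z_0$. The remaining vertices of $Z$ are already avoided by $\alpha$. $\Box$

\medskip

{\bf Configurations and moves}. Fix $0\leq d\leq r-4$ and a map $\alpha:S^d\ra Z$ as in the conclusion of Lemma \ref{enlarge}. We now treat $Z$ as an abstract complex, and fix a total order on its vertex set $V$. Every simplex $\sigma$ of $Z$ satisfies
\begin{equation}\label{size}
|\sigma|\leq d+2\leq r-2.
\end{equation}

{\it Definition}. A {\em configuration} over a commutative ring $B$ is a map $f:V\ra B^r$ such that the family $f(\sigma):=(f(w))_{w\in\sigma}$ is a frame for every simplex $\sigma$ of $Z$. It defines a simplicial map $Z\ra X_r(B)$, and $[f]$ denotes the free homotopy class of $f\circ\alpha$. Two configurations differ by a {\em move} if they agree at all vertices but one.

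\medskip

For example, multiplying one vector $f(v)$ by a unit is a move.

\begin{lemma}\label{moves}
Let $f$ be a configuration over $B$ and $c\in B$.
\begin{enumerate}
\item If a configuration $f'$ differs from $f$ by a move, then $[f']=[f]$.
\item If $f':V\ra B^r$ is congruent to $f$ modulo $c$ and is a configuration over $B[c^{-1}]$, then it is a configuration over $B$.
\item Let $v\in V$ and $u\in B^r$. If $(f(\sigma),u)$ is a frame over $B[c^{-1}]$ for all simplices $\sigma\ni v$, then replacing $f(v)$ by $f(v)+cu$ is a move.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The two maps agree on some $Z-v$, and $\alpha$ can be deformed into $Z-v$ inside $Z$.

2. At a prime containing $c$, the family $f'(\sigma)$ coincides with $f(\sigma)$. At every other prime it is linearly independent by hypothesis.

3. This is a special case of statement 2. $\Box$

\medskip

Let $A$ be a commutative $K$-algebra. A configuration $f$ over $A[t]$ or $A[t^{\pm1}]$ is {\em monic} if
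$$f(v)=u_vt^{m_v}+(\text{terms of lower degree in }t),\qquad u_v\in K^r,\;\;m_v\geq1,$$
for all $v\in V$, and $(u_w)_{w\in\sigma}$ is linearly independent for every simplex $\sigma$.

\begin{lemma}\label{monic}
Let $f$ be a configuration over $R=K[t_1,\ldots,t_l,t_{l+1}^{\pm1},\ldots,t_n^{\pm1}]$, $n\geq1$, and put $t:=t_n$. There is a mixed Laurent subalgebra $A$ in $n-1$ variables, with $R=A[t]$ if $l=n$ and $R=A[t^{\pm1}]$ if $l<n$, such that $f$ can be made monic by moves.
\end{lemma}

{\it Proof}. Order the monomials of $R$ lexicographically, with $t_1$ most significant. We modify the vectors $f(v)$ in turn, writing $f$ for the current configuration.

At the vertex $v$, choose $u_v\in K^r$ so that, for each simplex $\sigma\ni v$, it lies neither in the span of $f(\sigma)$ over the fraction field of $R$ nor in the span of the vectors $u_w$ with $w\in\sigma$, $w<v$. By (\ref{size}), this excludes finitely many proper subspaces of $K^r$. For each $\sigma\ni v$ choose a nonzero maximal minor of $(f(\sigma),u_v)$. Let $c$ be the product of these minors and a high power of $t_1$, so that the leading monomial of $c$ exceeds $1$ and all monomials of $f(v)$. By Lemma \ref{moves}.(3), we may replace $f(v)$ by $f(v)+cu_v$. At the end, each $f(v)$ has leading monomial $>1$, with coefficient in $K^*u_v$.

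Now we make a substitution of Nagata's type. For $i<n$ put
$$t_i':=t_i-t^{N^{n-i}}\;\text{ if }i\leq l,\qquad t_i':=t_it^{-N^{n-i}}\;\text{ if }i>l.$$
Let $A$ be generated by the $t_i'$ and the inverses of those with $i>l$. Then $R=A[t]$ or $R=A[t^{\pm1}]$, as stated. A monomial $t_1^{\gamma_1}\cdots t_n^{\gamma_n}$ has degree $\sum_i\gamma_iN^{n-i}$ in $t$ over $A$, and its leading coefficient is a unit of $A$. For large $N$, this degree is strictly increasing on the finite set consisting of $1$ and the monomials of $f$. So $f(v)$ has positive degree in $t$ and leading coefficient in $A^*u_v$. Multiplying by units makes $f$ monic. $\Box$

\medskip

{\bf General position along a line}. In the next two lemmas, $A$ is a commutative $K$-algebra, $\gm$ is a maximal ideal of $A$, and $\kappa$ is an algebraic closure of $A/\gm$. Let $h\in A[t]^r$ have leading coefficient $u\in K^r$. For $\tau\in\kappa$, let $h|_\tau\in\kappa^r$ be the value at $\tau$ of the reduction of $h$ modulo $\gm$, and put $h|_\infty:=u$. For a constant $h\in K^r$, we have $h|_\tau=h$ for all $\tau\in\mP^1(\kappa)$.

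\begin{lemma}\label{proper}
Let $h_1,\ldots,h_q\in A[t]^r$ have leading coefficients in $K^r$, and let $\nu:\{1,\ldots,q\}\ra\{1,\ldots,k\}$ be a map. Suppose that $(h_j|_{\tau_{\nu(j)}})_j$ is linearly independent for all $(\tau_1,\ldots,\tau_k)\in\mP^1(\kappa)^k$. Then there is $c\in1+\gm$ such that $(h_j(s_{\nu(j)}))_j$ is a frame over the polynomial ring $A[c^{-1}][s_1,\ldots,s_k]$.
\end{lemma}

{\it Proof}. Homogenize each column $h_j(s_{\nu(j)})$ to its own degree. The maximal minors are then multihomogeneous and define a closed subset of $(\mP^1)^k\times{\rm Spec}\,A$. Its image in ${\rm Spec}\,A$ is closed, say $V(J)$, and by hypothesis does not contain $\gm$. Take $c\in J\cap(1+\gm)$. $\Box$

\begin{lemma}\label{generic}
Let $f$ be a monic configuration over $A[t]$. There are vectors $\zeta_v\in K^r$, $v\in V$, such that for every simplex $\sigma$ the following families are linearly independent.
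\begin{enumerate}
\item For $v\in\sigma$ and $\tau\in\mP^1(\kappa)$, the family consisting of
$$(f(w)+\zeta_w)|_\tau\;\;(w\in\sigma,\;w<v),\qquad f(w)|_\tau\;\;(w\in\sigma,\;w\geq v),\qquad\zeta_v.$$
\item For $\nu:\sigma\ra\{1,2\}$ and $\tau=(\tau_1,\tau_2)\in\mP^1(\kappa)^2$, the family $\bigl((f(w)+\zeta_w)|_{\tau_{\nu(w)}}\bigr)_{w\in\sigma}$.
\end{enumerate}
\end{lemma}

{\it Proof}. Let $\zeta$ range over the affine space $W:=(\kappa^r)^V$. Fix $\sigma$, and fix $v$ or $\nu$. The family then has $q$ members and depends on $\tau\in\mP^1(\kappa)^k$. By (\ref{size}), we have $k=1$, $q\leq r-1$ in case 1 and $k=2$, $q\leq r-2$ in case 2. In both cases $r-q+1>k$.

Fix $\tau$ as well. Since $m_w\geq1$, we have $(f(w)+\zeta_w)|_\infty=u_w$. So the members that do not depend on $\zeta$ form a subfamily either of $(u_w)_{w\in\sigma}$ or, in case 1 with $\tau\neq\infty$, of $(f(w)|_\tau)_{w\in\sigma}$. They are therefore linearly independent. Let $q_0$ be their number.

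The other members are translates of pairwise different variables $\zeta_w$. Modulo the span of the first $q_0$ members, they form an arbitrary $(r-q_0)\times(q-q_0)$ matrix. Hence the set of $\zeta$ for which the family is dependent is empty or has codimension $r-q+1>k$ in $W$.

The pairs $(\tau,\zeta)$ for which the family is dependent thus form a closed subset of $(\mP^1)^k\times W$ of dimension less than $\dim W$. Its projection is a proper closed subset of $W$. There are finitely many such subsets, and $(K^r)^V$ is Zariski dense in $W$ because $K$ is infinite. $\Box$

\medskip

For a configuration $f$ over $R=A[t]$ and $b\in R$, let $f_b$ be the configuration over $R$ obtained by the substitution $t\mapsto b$.

\begin{proposition}\label{patch}
Let $A$ be a commutative $K$-algebra and $f$ a monic configuration over $R=A[t]$. Then $[f]=[f_0]$.
\end{proposition}

{\it Proof}. As in Suslin's proof of Serre's conjecture, consider
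$$\gc:=\{c\in A\;|\;[f_b]=[f_{b'}]\text{ for all }b,b'\in R\text{ with }b-b'\in cR\}.$$
This is an ideal of $A$. It suffices to show that $\gc=A$, for then we may take $b=t$ and $b'=0$. Let $\gm$ be a maximal ideal of $A$, and choose $\zeta$ as in Lemma \ref{generic}.

We claim that there are elements $c_v\in1+\gm$ such that replacing $f(v)$ by $g(v):=f(v)+c_v\zeta_v$, for the vertices $v$ in increasing order, is a sequence of moves. Suppose that this has been done for all $w<v$, and let $h$ be the configuration reached. Since $c_w\equiv1$ modulo $\gm$, for $\sigma\ni v$ the value of $(h(\sigma),\zeta_v)$ at $\tau$ is the family in Lemma \ref{generic}.(1). Apply Lemma \ref{proper} with $k=1$ to each $\sigma\ni v$, and let $c_v\in1+\gm$ be the product of the resulting elements. Then all the families $(h(\sigma),\zeta_v)$ are frames over $R[c_v^{-1}]$, and Lemma \ref{moves}.(3) proves the claim.

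The substitution $t\mapsto b$ takes moves to moves. Hence
\begin{equation}\label{fg}
[f_b]=[g_b]\quad\text{for all }b\in R.
\end{equation}

By Lemma \ref{generic}.(2) and Lemma \ref{proper} with $k=2$, there is $c\in1+\gm$ such that $(g(w)(s_{\nu(w)}))_{w\in\sigma}$ is a frame over $A[c^{-1}][s_1,s_2]$ for all simplices $\sigma$ and all $\nu:\sigma\ra\{1,2\}$. Let $b-b'\in cR$, and consider any map
$$V\ra R^r,\qquad w\mapsto g(w)(b_w),\quad\text{where each }b_w\in\{b,b'\}.$$
It is a configuration over $R[c^{-1}]$, as the substitution $s_1\mapsto b$, $s_2\mapsto b'$ shows. It is also congruent to $g_b$ modulo $c$. By Lemma \ref{moves}.(2), it is a configuration over $R$.

So we can pass from $g_b$ to $g_{b'}$ by moves, changing $b$ to $b'$ at one vertex at a time. By Lemma \ref{moves}.(1) and (\ref{fg}), $[f_b]=[f_{b'}]$. Thus $c\in\gc$ and $\gc\not\subseteq\gm$. As $\gm$ was arbitrary, $\gc=A$. $\Box$

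\medskip

{\bf Proof of Theorem \ref{conn}}. We use induction on $r$, for all mixed Laurent algebras at once. For $r\leq3$ the theorem says only that $X_3(R)$ is nonempty. Let $r\geq4$.

Since frames extend to bases, the link of a simplex with $q$ vertices is isomorphic to the link of $\{\be_{r-q+1},\ldots,\be_r\}$. A family of vectors is a simplex of this link exactly when its projection to $R^{r-q}$ is a frame. So the link arises from $X_{r-q}(R)$ by replacing each vertex by a copy of the set $R^q$, and each simplex by the join of these copies. This is a {\em complete join complex} over $X_{r-q}(R)$. A complete join complex over a wCM complex of dimension $m$ is wCM of dimension $m$, \cite[Proposition 3.5]{HW}. By induction, the link is $(r-q-4)$-connected, as required.

It remains to show that every map $S^d\ra X_r(R)$ with $0\leq d\leq r-4$ is null-homotopic. The links of vertices are $(d-1)$-connected, so Lemma \ref{enlarge} applies. The given map then has class $[f]$, where the configuration $f$ is the inclusion of $Z$. We use a second induction, on the number of variables of $R$ plus the number of inverted variables.

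If $R=K$, choose a vector outside the spans of all the $f(\sigma)$. The cone on $Z$ with this vertex lies in $X_r(K)$, so $[f]$ is trivial. Otherwise, by Lemmas \ref{monic} and \ref{moves}.(1), we may assume that $f$ is monic over $R=A[t]$ or $R=A[t^{\pm1}]$.

If $R=A[t]$, then $[f]=[f_0]$ by Proposition \ref{patch}. The map $f_0$ factors through $X_r(A)$, so $[f_0]$ is trivial by the second induction.

If $R=A[t^{\pm1}]$, pass by moves to $f'(v):=t^{-m_v}f(v)\in A[t^{-1}]^r$. At a prime of $A[t^{-1}]$ that contains $t^{-1}$, the family $f'(\sigma)$ becomes $(u_w)_{w\in\sigma}$. All other primes come from $R$. Hence $f'$ is a configuration over $A[t^{-1}]$. This algebra has as many variables as $R$ and one fewer inverted variable, so $[f']$ is trivial by the second induction. $\Box$

\section{The groups $\rK_i(\mS_n,\ga)$}\label{S5}

Here $K$ is again an arbitrary field. For an upper set $\CU$ and $I\in\CU$, consider the simplicial complex
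$$\Delta_I:=\{J\subseteq I\;|\;I\backslash J\in\CU\}.$$
Let $\Sigma\Delta_I$ be its unreduced suspension. The complex $\Delta_I$ has no vertices exactly when $I$ is minimal in $\CU$, and then $\Sigma\Delta_I=S^0$. These are the complexes in Hochster's formula for the Betti numbers of a squarefree monomial ideal, \cite[Chapter 1]{MS}. The next theorem is modelled on that formula and on the stable splitting of polyhedral products \cite{BBCG}.

\begin{theorem}\label{relative}
For every upper set $\CU$ and every $i\in\Z$,
$$\rK_i(\mS_n,\ga_\CU)\simeq\bigoplus_{I\in\CU}\pi_i(\bK(K)\wedge\Sigma\Delta_I).$$
\end{theorem}

{\it Proof}. For an algebra $B$ that is a directed union of algebras with unit, let $\bK(B)$ be the $\rK$-theory spectrum of the category of idempotent matrices over $B$. By excision, the left side is $\pi_i\bK(\ga_\CU)$. View $\CU$ as a category with an arrow $J\ra J'$ whenever $J\supseteq J'$.

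First, the natural map
\begin{equation}\label{hocolim}
{\rm hocolim}_{J\in\CU}\,\bK(\gp_J)\ra\bK(\ga_\CU)
\end{equation}
is an equivalence. This is clear if $\CU$ is empty or has a least element. Otherwise $\CU=\CU'\cup\CU''$ for two smaller upper sets. By Lemma \ref{units},
$$\ga_{\CU'}\cap\ga_{\CU''}=\ga_{\CU'}\ga_{\CU''}=\ga_{\CU'\cap\CU''}.$$
By excision, $\bK(\ga_\CU)$ is therefore the homotopy pushout of $\bK(\ga_{\CU'})$ and $\bK(\ga_{\CU''})$ over $\bK(\ga_{\CU'\cap\CU''})$. The source of (\ref{hocolim}) decomposes in the same way, because every chain of $\CU$ lies in $\CU'$ or in $\CU''$. Induction on $|\CU|$ proves the assertion.

Next we identify the cube $J\mapsto\bK(\gp_J)$. Let ${\bf S}$ be the sphere spectrum. The class $[e_1]\in\rK_0(F)$ maps to $[1]-[x_1y_1]=0$ in $\rK_0(\mS_1)$. So the classes $[e_1]$ and $[1]$, together with a null-homotopy, define a map from the arrow $0:{\bf S}\ra{\bf S}$ to the arrow $\bK(F)\ra\bK(\mS_1)$.

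Let $Q$ be the cube obtained by smashing $n$ copies of the first arrow. External products give a map of cubes $\bK(K)\wedge Q(J)\ra\bK(\gp_J)$. At the vertex $J$ it is multiplication by the class of $\prod_{j\in J}e_j$. This is an equivalence, by Morita invariance and Proposition \ref{stable}.

The zero arrow is the sum of ${\bf S}\ra0$ and $0\ra{\bf S}$. Hence $Q=\bigvee_IQ_I$, where $Q_I$ has ${\bf S}$ at the vertex $I$ and $0$ elsewhere. If $I\notin\CU$, then $Q_I$ vanishes on $\CU$. For $I\in\CU$ put
$$\CU_{\leq I}:=\{J\in\CU\,|\,J\subseteq I\},\qquad\CU_{<I}:=\CU_{\leq I}\backslash\{I\}.$$
On $\CU$, the diagram $Q_I$ is the cofibre of the map from the constant diagram ${\bf S}$ on $\CU_{<I}$ to that on $\CU_{\leq I}$, both extended by zero. No arrow leaves either subcategory, so these extensions are left Kan extensions. The homotopy colimit of $Q_I$ is therefore the suspension spectrum of the mapping cone of $|\CU_{<I}|_+\ra|\CU_{\leq I}|_+$, where bars now denote nerves. The space $|\CU_{\leq I}|$ is contractible, and $J\mapsto I\backslash J$ identifies $|\CU_{<I}|$ with the barycentric subdivision of $\Delta_I$. So the mapping cone is $\Sigma\Delta_I$. $\Box$

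\begin{corollary}\label{relone}
\begin{enumerate}
\item Let $\beta_0$ be the number of minimal elements of $\CU$, and let $\beta_1:=\sum(|\pi_0(\Delta_I)|-1)$, where the sum is over the non-minimal $I\in\CU$. Then
$$\rK_1(\mS_n,\ga_\CU)\simeq K^{*\beta_0}\times\Z^{\beta_1},$$
and this is the abelianization of $\GL_r(\mS_n,\ga_\CU)$ for every $r\geq1$.
\item If $\gp$ is an idempotent prime ideal of height $m\geq1$, then
$$\rK_i(\mS_n,\gp)\simeq\bigoplus_{s=1}^m\rK_{i-s+1}(K)^{\binom{m}{s}}.$$
\end{enumerate}
\end{corollary}

{\it Proof}. 1. A minimal $I$ contributes $\rK_1(K)=K^*$. For every other $I$ the space $\Sigma\Delta_I$ is connected. As $\bK(K)$ is connective with $\pi_0=\Z$, such an $I$ contributes $H_1(\Sigma\Delta_I)=\widetilde H_0(\Delta_I)$. The last assertion is Theorem \ref{congr}.(3).

2. By \cite{Bav1}, $\gp=\sum_{j\in T}\gp_{\{j\}}$ with $|T|=m$, so $\CU$ consists of the sets that meet $T$. If $I\not\subseteq T$, then $\Delta_I$ is a cone with apex any element of $I\backslash T$. If $I\subseteq T$, then $\Delta_I$ is the boundary of the simplex $I$, and $\Sigma\Delta_I=S^{|I|-1}$. $\Box$

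\medskip

For $i=1$, statement 2 is Bavula's formula $K^{*m}\times\Z^{\binom{m}{2}}$. For non-prime ideals other groups occur. Every simplicial complex $\Delta$ on $\{1,\ldots,n\}$ other than the full simplex is $\Delta_{\{1,\ldots,n\}}$ for the upper set of complements of its faces. For example, the six-vertex triangulation of $\mathbb{RP}^2$ gives an idempotent ideal $\ga$ of $\mS_6$ such that $\rK_2(\mS_6,\ga)$ has a direct summand $\Z/2$ for every field $K$.

\begin{thebibliography}{99}

\bibitem{ABC} P. Ara, M. Brustenga and G. Corti\~nas, $K$-theory of Leavitt path algebras, {\em M\"unster J. Math.} {\bf 2} (2009), 5--34.

\bibitem{BM} S. Bachmuth and H. Y. Mochizuki, $E_2\neq SL_2$ for most Laurent polynomial rings, {\em Amer. J. Math.} {\bf 104} (1982), 1181--1189.

\bibitem{BBCG} A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces, {\em Adv. Math.} {\bf 225} (2010), 1634--1668.

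\bibitem{Bav1} V. V. Bavula, The algebra of one-sided inverses of a polynomial algebra, {\em J. Pure Appl. Algebra} {\bf 214} (2010); arXiv:0903.0641.

\bibitem{Bav2} V. V. Bavula, The group ${\rm K}_1(\mS_n)$ of the algebra of one-sided inverses of a polynomial algebra, arXiv:1005.3550.

\bibitem{Bha} C. Bhaumik, Stability for $K_2$ functor of simply-laced Chevalley groups over Laurent polynomial rings, arXiv:2611.37803.

\bibitem{HW} A. Hatcher and N. Wahl, Stabilization for mapping class groups of 3-manifolds, {\em Duke Math. J.} {\bf 155} (2010), 205--269.

\bibitem{IS} V. Ionin and A. Semidetnov, An explicit non-elementary matrix over a bivariate Laurent polynomial ring, arXiv:2609.04275.

\bibitem{vdK} W. van der Kallen, Homology stability for linear groups, {\em Invent. Math.} {\bf 60} (1980), 269--295.

\bibitem{Knu} K. P. Knudson, The homology of special linear groups over polynomial rings, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 30} (1997), 385--416.

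\bibitem{Lam} T. Y. Lam, {\em Serre's Problem on Projective Modules}, Springer, 2006.

\bibitem{MS} E. Miller and B. Sturmfels, {\em Combinatorial Commutative Algebra}, Springer, 2005.

\bibitem{NS} Yu. P. Nesterenko and A. A. Suslin, Homology of the full linear group over a local ring, and Milnor's $K$-theory, {\em Math. USSR-Izv.} {\bf 34} (1990), 121--145.

\bibitem{RW} O. Randal-Williams and N. Wahl, Homological stability for automorphism groups, {\em Adv. Math.} {\bf 318} (2017), 534--626.

\bibitem{Sch} M. Schlichting, Euler class groups, and the homology of elementary and special linear groups, {\em Adv. Math.} {\bf 320} (2017); arXiv:1502.05424.

\bibitem{Sus77} A. A. Suslin, On the structure of the special linear group over polynomial rings, {\em Math. USSR-Izv.} {\bf 11} (1977), 221--238.

\bibitem{Sus95} A. A. Suslin, Excision in integer algebraic $K$-theory, {\em Proc. Steklov Inst. Math.} {\bf 208} (1995), 255--279.

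\bibitem{Swan} R. G. Swan, Projective modules over Laurent polynomial rings, {\em Trans. Amer. Math. Soc.} {\bf 237} (1978), 111--120.

\bibitem{Tul} M. S. Tulenbaev, The Steinberg group of a polynomial ring, {\em Math. USSR-Sb.} {\bf 45} (1983), 139--154.

\bibitem{Wen} M. Wendt, On homotopy invariance for homology of rank two groups, {\em J. Pure Appl. Algebra} {\bf 216} (2012).

\end{thebibliography}

\end{document}
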